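# The quantum limit of pilot-free phase tracking for coherent-state receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A receiver that decodes phase-shift-keyed coherent states below the quantum noise limit (QNL) of heterodyne detection has to follow a drifting carrier phase. Existing pilot-free methods keep a particular photon-counting receiver below the QNL, but leave open how small the error can be. Here we determine this minimum to leading order in the noise, for every alphabet size, photon number, and decoding delay. For a phase random walk with variance $q$ per pulse, the least error probability exceeds the Helstrom bound by $C\sqrt q$, and we give $C$ in closed form. For immediate decisions, a receiver with one qubit of memory attains this limit. For the quaternary alphabet, every receiver without quantum memory has a coefficient that is larger by a factor growing linearly with the photon number. For the binary alphabet, the best receiver based on displacement and photon counting has a penalty of order $q^{1/3}$. We also prove upper and lower bounds at finite noise.

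## I. Introduction

Coherent optical links store information in the phase of light, so the receiver needs a phase reference that agrees with the sender's. Laser linewidth and channel fluctuations make the two references drift apart. A heterodyne receiver can remove this drift numerically after detection [1,2], but its error probability cannot fall below the QNL.

Quantum mechanics permits a much smaller error, the Helstrom bound [3]. Displacement, photon counting, and feedback reach this bound for two states [4] and surpass the QNL for four [5]. These measurements must be aligned with the signal before detection. Bina *et al.* monitored the alignment using the counts of a binary receiver [6]. DiMario and Becerra demonstrated real-time tracking for a quaternary receiver without pilot pulses, and maintained an error 3.4 dB below the QNL at five photons per pulse [7]. They later combined a neural network with a Kalman filter, and found in simulations that the advantage survives much faster noise [8]. These methods improve the estimator for a fixed measurement, whose error lies well above the Helstrom bound even without drift.

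Related work treats phase noise that is independent between pulses [9], a transmitted local oscillator [10], and phase acquisition from known symbols [11]. Quantum limits are known for estimating a varying phase [12,13], and for estimating a constant phase hidden by random symbols [14]. Quantum learning theory gives the excess error caused by a finite labeled training set [15–17], where collective measurements can help [16]. In pilot-free tracking, however, the same pulses must supply both the message and the reference. To our knowledge, the minimum error for this task has not been determined.

Here we find that minimum to leading order in the noise and construct a receiver that attains it. The optimization covers all measurements and estimators, including those of Refs. [7,8]. We then quantify what is lost by receivers that have no quantum memory, or that use only displacement and photon counting. All results are analytical, and the proofs are in the appendices.

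## II. Phase tracking for quantum receivers

Alice sends $T$ pulses carrying independent, uniformly distributed symbols $k_t\in\{0,\dots,M-1\}$, with $M\ge2$. Bob receives the coherent states $|\alpha\omega^{k_t}e^{i\phi_t}\rangle$, where $\omega=e^{2\pi i/M}$ and $\bar n=\alpha^2>0$ is the mean photon number after all losses. The cases $M=2$ and $M=4$ are binary and quaternary phase-shift keying (BPSK and QPSK).

As in Refs. [7,8], the phase is a Gaussian random walk. It starts at $\phi_0=0$ and has independent zero-mean steps of variance $q$. Bob knows $\bar n$ and $q$, but none of the symbols. A receiver has *delay* $D$ if it decides $k_t$ from pulses $1,\dots,t+D$. We write $P_{\mathrm E,t}$ for its error probability on symbol $t$, and $P_{\mathrm E}$ for the average over $t$.

In asymptotic statements, $M$ and $\bar n$ are fixed, $q\to0$, and $T=\lceil q^{-A}\rceil$ for any fixed $A>2/3$. For $A>1$ the phase wanders through many full turns during the transmission.

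The analysis rests on the residue $r$ of the photon number modulo $M$. Let $|e_r\rangle$ be the normalized projection of $|\alpha\rangle$ onto residue $r$, and let $|e_r(\phi)\rangle=e^{i\phi\hat n}|e_r\rangle$. Then

$$|\alpha\omega^ke^{i\phi}\rangle=\sum_{r=0}^{M-1}\sqrt{p_r}\,\omega^{kr}|e_r(\phi)\rangle,\qquad p_r=e^{-\bar n}\sum_{n\equiv r}\frac{\bar n^n}{n!}.\tag{1}$$

The mean and variance of the photon number in $|e_r\rangle$ are

$$n_r=\bar n\,p_{r-1}/p_r,\qquad \sigma_r^2=n_r(1+n_{r-1}-n_r)>0,\tag{2}$$

with indices taken modulo $M$. The Helstrom bound for a known phase is $P_{\mathrm H}=1-(\sum_r\sqrt{p_r})^2/M$ [18].

The symbol is stored in the coherence *between* residues. When the symbol is unknown, the carrier phase is visible only in the coherence *within* each residue. With $w_{rr'}=\sqrt{p_rp_{r'}}/(2M)$, these two roles are measured by

$$\kappa=\sum_{r,r'}w_{rr'}(n_r-n_{r'})^2,\qquad F=4\sum_rp_r\sigma_r^2.\tag{3}$$

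The quantity $F$ is the quantum Fisher information about the phase in a pulse with an unknown symbol, as shown by Conlon *et al.* [14]. For receivers without quantum memory we also need

$$\kappa_1=\kappa+\sum_{r,r'}w_{rr'}(\sigma_r-\sigma_{r'})^2,\qquad F_1=4\Big(\sum_rp_r\sigma_r\Big)^2.\tag{4}$$

## III. Receiver configuration

Let $|f_r\rangle=(\hat n-n_r)|e_r\rangle/\sigma_r$. This unit vector has residue $r$ and is orthogonal to $|e_r\rangle$. We can therefore choose a unitary $V$ that writes the residue into an $M$-level *data register* and the rest of the state into an *auxiliary register*, with

$$V|e_r\rangle=|r\rangle|0\rangle,\qquad V|f_r\rangle=|r\rangle|1\rangle.$$

A small phase offset $x$ then produces an amplitude $ix\sigma_r$ in auxiliary level 1. The receiver collects these amplitudes in one memory qubit over blocks of $L$ pulses. Its settings are

$$s_0=0,\qquad R_{j,r}=\sqrt{s_{j-1}^2+\sigma_r^2},\qquad s_j=\sum_rp_rR_{j,r},\qquad\gamma=\sqrt{Lq}.\tag{5}$$

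Block $b=0,1,\dots$ begins with the qubit in $|0\rangle$ and a phase estimate $\theta_b$, where $\theta_0=0$. Pulse $j=1,\dots,L$ of the block is processed in three steps.

1. Apply $e^{-i\theta_b\hat n}$ and then $V$.
2. Controlled on the data value $r$, apply the following rotation to the qubit and the auxiliary register, leaving all other basis states unchanged:
$$|1,0\rangle\mapsto\frac{s_{j-1}|1,0\rangle-\sigma_r|0,1\rangle}{R_{j,r}},\qquad|0,1\rangle\mapsto\frac{\sigma_r|1,0\rangle+s_{j-1}|0,1\rangle}{R_{j,r}}.\tag{6}$$
3. Discard the auxiliary register. Measure the data register in the basis $M^{-1/2}\sum_r\omega^{kr}|r\rangle$ and announce $k$.

After the block, measure the qubit in the basis $(|0\rangle\pm i|1\rangle)/\sqrt2$. The outcome $y_b=\pm1$ updates the estimate:

$$\theta_{b+1}=\theta_b+\gamma y_b.\tag{7}$$

If a delay is allowed, the data registers of block $b$ wait for $K=\max(0,\lfloor D/L\rfloor-1)$ further blocks. Before being measured, each receives the correction $|r\rangle\mapsto e^{-in_rz_b}|r\rangle$, where

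$$z_b=\gamma\sum_{i=1}^K(1-2s_L\gamma)^iy_{b+i}.\tag{8}$$

Every gate is diagonal in the data registers, and the loop never uses the decisions. Its statistics are therefore those of independent classical residues with distribution $p_r$, whatever symbols were sent. In particular, decoding errors cannot bias the phase estimate, an effect that required numerical calibration in Ref. [7].

Sequential compression into a small quantum memory has been used for state discrimination [19,20]. Here the memory accumulates the phase error while the symbols are read separately.

## IV. Results

### A. Phase tracking with arbitrary receivers

**Result 1.** *Define $\Gamma>0$ by $\cosh\Gamma=1+qF/2$, and let*

$$J_{t,D}=\frac{\sinh\Gamma}{q}\Big[\coth(t\Gamma)+\tanh\big((D+\tfrac12)\Gamma\big)\Big]-F,\qquad u_r=\sqrt{\sigma_r^2+J_{t,D}/4}.\tag{9}$$

*For every $q>0$, every receiver with delay $D$ satisfies*

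$$P_{\mathrm E,t}\ge P_{\mathrm H}+2\sum_{r,r'}w_{rr'}\left[1-\Big(1+\frac{(n_r-n_{r'})^2}{(u_r+u_{r'})^2}\Big)^{-1/2}\right].\tag{10}$$

The bound allows collective measurements and unlimited quantum memory (Appendix A). Our main result is that it is asymptotically exact.

**Result 2.** *If $D\sqrt{qF}\to d\in[0,\infty]$, the infimum over all receivers with delay $D$ is*

$$\boxed{\;\inf P_{\mathrm E}=P_{\mathrm H}+\frac{1+e^{-2d}}{2}\,\kappa\sqrt{\frac qF}+o(\sqrt q).\;}\tag{11}$$

*The receiver of Sec. III attains this value when $L$ grows sufficiently slowly as $q\to0$.*

Appendices B and C prove attainability. For $D=0$, the only quantum system kept between pulses is the memory qubit, and a larger memory cannot improve the leading term. Unlimited delay halves the penalty, in line with the known gain of smoothing in phase estimation [21].

### B. Phase tracking without quantum memory

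We next consider receivers that measure each pulse on arrival and decide at once. The measurement is arbitrary and may depend on all earlier outcomes. This class contains the receivers of Refs. [6–8], as well as ours with $L=1$ and $D=0$.

**Result 3.** *The infimum over this class satisfies*

$$\kappa_1\sqrt{q/F}-o(\sqrt q)\le\inf P_{\mathrm E}-P_{\mathrm H}\le\kappa_1\sqrt{q/F_1}+o(\sqrt q).\tag{12}$$

Thus one qubit strictly reduces the leading penalty whenever the $\sigma_r$ are not all equal. The amplitude $ix\sigma_r$ carries information about $r$, so discarding or measuring it dephases the data register. Adding many such amplitudes coherently hides each individual residue and preserves the information about $x$.

The $L=1$ receiver also has a guarantee at finite noise. Let $m(x)$ be the mean of its outcome $y$ at phase offset $x$. Suppose that $qF_1\le1$ and that $m(x)/x\ge c_\delta>0$ for $0<|x|\le\delta$. With $v=\sqrt q/[c_\delta(1-c_\delta\sqrt q/2)]$, for every $T$,

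$$P_{\mathrm E}\le P_{\mathrm H}+\left[\sqrt{\kappa_1v}+\frac{1.05\,v\sqrt{3\bar n^2+\bar n}}{(M\min_rp_r)^{1/4}}\right]^2+2Te^{-\delta^2/(2v)}.\tag{13}$$

The last term accounts for loss of lock. Appendix D proves Eqs. (12) and (13).

### C. Phase tracking with displacement and photon counting

A *displacement receiver* subtracts a bounded coherent field from the signal, counts photons, and decides at the end of each pulse. The field may vary within the pulse and depend on all earlier clicks and on private randomness. This is the architecture of Refs. [7,8], with ideal detection and unlimited feedback speed. For BPSK with a known phase, it comes arbitrarily close to the Helstrom bound [4].

**Result 4.** *For BPSK there are constants $C_1,C_2>0$ such that, for all sufficiently small $q$, the infimum over displacement receivers satisfies*

$$C_1q^{1/3}\le\inf P_{\mathrm E}-P_{\mathrm H}\le C_2q^{1/3}.\tag{14}$$

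The different exponent comes from a trade-off within each pulse (Appendix E). At any true phase $\phi$, the Fisher information $I(\phi)$ of the click record obeys

$$I(\phi)\le64(1+4\bar n)e^{8\bar n}\,[P_{\mathrm E}(\phi)-P_{\mathrm H}],\tag{15}$$

even if the symbol is revealed afterwards. A displacement receiver therefore loses its Fisher information as it approaches the Helstrom bound. By contrast, at zero offset our $L=1$ receiver has error exactly $P_{\mathrm H}$ and Fisher information $F_1$.

### D. Phase tracking with different input powers

Table I evaluates Eqs. (3) and (4) for QPSK at the three powers studied in Ref. [7].

**Table I.** Noise-free error probabilities, and coefficients of $\sqrt q$ for $D=0$. The last two columns bracket the optimum without quantum memory.

| $\bar n$ | QNL | $P_{\mathrm H}$ | $\kappa/\sqrt F$ | $\kappa_1/\sqrt F$ | $\kappa_1/\sqrt{F_1}$ |
|---|---|---|---|---|---|
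| 2 | $0.151$ | $9.55\times10^{-3}$ | $0.140$ | $0.250$ | $0.273$ |
| 5 | $2.52\times10^{-2}$ | $2.27\times10^{-5}$ | $1.02\times10^{-3}$ | $3.10\times10^{-3}$ | $3.11\times10^{-3}$ |
| 10 | $1.56\times10^{-3}$ | $1.03\times10^{-9}$ | $1.30\times10^{-7}$ | $7.20\times10^{-7}$ | $7.20\times10^{-7}$ |

At large $\bar n$, we have $F_1/F\to1$ and $\kappa_1/\kappa\sim\bar n/2$ (Appendix F). The advantage of one memory qubit in the leading coefficient is therefore unbounded.

The strongest noise applied in Ref. [7] had 25 mrad steps at 100 Hz, with pulses at 12 kHz. This diffusion rate corresponds to $q\approx5.2\times10^{-6}$, over about $8\times10^5$ pulses. For QPSK with $\bar n=5$, Eq. (13) gives

$$P_{\mathrm E}<1.2\times10^{-4}\qquad\text{for all }q\le5.3\times10^{-6},\ T\le10^6.\tag{16}$$

This is more than 200 times below the QNL. At the same power, the receiver simulated in Ref. [8], with unit efficiency and 99.7% visibility, is about 17 times below the QNL when there is no phase noise at all.

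## V. Discussion

Results 3 and 4 hold for every estimator, so better data processing cannot remove the gaps they establish. Reaching Eq. (11) requires a different measurement. Our construction assumes ideal operations that depend on photon number, and these are harder to realize than displacement and counting. Loss before the receiver is included in $\bar n$, but gate errors, thermal noise, and amplitude noise are not. Equation (16) is thus a guarantee for an ideal device.

The expansions hold at fixed $\bar n$ and are not uniform in it. Equation (13) covers the diffusion rates of the experiment [7], but is not informative at the strongest noise simulated in Ref. [8]. The exact coefficient within the interval (12) and the optimal displacement receiver for $M>2$ remain open.

## VI. Conclusions

We have determined the leading cost of recovering a diffusing carrier from phase-shift-keyed coherent states without pilots. The cost is fixed by the means and variances of the photon number within its residue classes, and a receiver with one memory qubit attains it in real time. Removing the memory increases the coefficient for QPSK. Restricting a BPSK receiver to displacement and counting changes the exponent from $1/2$ to $1/3$.

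## Appendix A: Lower bound for arbitrary receivers

In the appendices, $\Delta_t=P_{\mathrm E,t}-P_{\mathrm H}$ and $\|Z\|_p=(\mathbb E|Z|^p)^{1/p}$. The letters $C$ and $C'$ denote positive constants, independent of $q$, that may change from line to line.

Suppose that symbol $k$ is carried by the state $\sum_r\sqrt{p_r}\,\omega^{kr}\Phi_r$, with orthonormal $\Phi_r$. By Naimark's theorem we may take the decision $\{\Pi_k\}$ to be projective, so that $U_j=\sum_k\omega^{kj}\Pi_k$ is unitary. The success probability is $2\sum_{r,r'}w_{rr'}\operatorname{Re}\langle\Phi_{r'}|U_{r-r'}|\Phi_r\rangle$. Since $1-P_{\mathrm H}=2\sum w_{rr'}$,

$$\Delta_t=\sum_{r,r'}w_{rr'}\|U_{r-r'}\Phi_r-\Phi_{r'}\|^2.\tag{A1}$$

We now purify the noise, as is done in quantum metrology [22]. If $t+D>T$, we supply extra pulses, which can only help the receiver. Averaging over $k_s$ for $s\ne t$ makes the residue $r_s$ classical. Let $\pi(\phi)$ be the density of the phase path. Attach inaccessible registers holding the path and these residues, and define

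$$\Phi_r\big(\phi,(r_s)_{s\neq t}\big)=\Big[\pi(\phi)\prod_{s\ne t}p_{r_s}\Big]^{1/2}\bigotimes_{s=1}^{t+D}|e_{r_s}(\phi_s)\rangle,\qquad r_t=r.$$

For real numbers $h_s$ with $h_0=0$ and $h_t=1$, let

$$\hat X=-i\sum_sh_s\partial_{\phi_s}-\sum_{s\ne t}h_sn_{r_s}.$$

This observable acts only on the inaccessible registers, so it commutes with every $U_j$. Differentiation gives

$$(\hat X-n_r)\Phi_r=\Big[-\tfrac i2\,h\cdot\nabla\ln\pi+\sum_sh_s(\hat n_s-n_{r_s})\Big]\Phi_r.$$

The terms on the right are orthogonal to each other and to $\Phi_r$. Their squared norms add up to $\sigma_r^2+J(h)/4$, where

$$J(h)=\frac1q\sum_s(h_s-h_{s-1})^2+F\sum_{s\ne t}h_s^2.\tag{A2}$$

This is the type of quadratic form that appears in the waveform bound of Ref. [13].

The parts of $J(h)$ before and after $t$ can be minimized separately. Adding one pulse to either side changes its minimum $J$ to

$$\min_h\big[h^2(J+F)+(1-h)^2/q\big]=\frac{J+F}{1+q(J+F)}.$$

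In the variable $\mu=q(J+F/2)/\sinh\Gamma$, this map is $\mu\mapsto(\mu+\tanh\Gamma)/(1+\mu\tanh\Gamma)$. The past starts at $t=1$ with $J=1/q$, that is, $\mu=\coth\Gamma$. The future starts at $D=0$ with $J=0$, that is, $\mu=\tanh(\Gamma/2)$. The addition formulas then give $\min_hJ(h)=J_{t,D}$.

Take the minimizing $h$, and write $U=U_{r-r'}$ and $Z=\langle\Phi_{r'}|U\Phi_r\rangle$. Then

$$(n_r-n_{r'})Z=\langle(\hat X-n_{r'})\Phi_{r'}|U\Phi_r\rangle-\langle U^\dagger\Phi_{r'}|(\hat X-n_r)\Phi_r\rangle.$$

The vector $(\hat X-n_r)\Phi_r$ has norm $u_r$ and is orthogonal to $\Phi_r$. Hence

$$|n_r-n_{r'}|\,|Z|\le(u_r+u_{r'})\sqrt{1-|Z|^2},$$

which is Fleming's inequality [23]. Solving for $|Z|$ and substituting in Eq. (A1) proves Result 1.

For all but a vanishing fraction of the symbols, $t\Gamma\to\infty$ and $J_{t,D}\sim\sqrt{F/q}\,(1+\tanh d)$. The excess in Eq. (10) is then $(\kappa+o(1))/J_{t,D}$. Since $1/(1+\tanh d)=(1+e^{-2d})/2$, this proves the lower bound in Result 2.

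## Appendix B: Tracking loop and performance

Let $x_b=\phi_{bL}-\theta_b$, and let $W_b=\phi_{(b+1)L}-\phi_{bL}$, which has variance $\gamma^2$. Then $x_0=0$ and

$$x_{b+1}=x_b+W_b-\gamma y_b.$$

Let $\zeta_b=\max_{j\le L}|\phi_{bL+j}-\phi_{bL}|$. Doob's inequality gives $\|\zeta_b\|_4=O(\gamma)$, uniformly in $L$. The following lemma shows that the nonlinear loop performs like the standard linear filter and fixed-lag smoother [24].

**Lemma.** *Let $\gamma\to0$, with the number of blocks bounded by a power of $1/\gamma$. Suppose that, given the phase path and the earlier outcomes, $y_b=\pm1$ has mean $cx_b+\rho_b$, where $c>0$ is fixed and $|\rho_b|\le C(x_b^2+\zeta_b)$. Put $a=1-c\gamma$ and $z_b=\gamma\sum_{i=1}^Ka^iy_{b+i}$. Then, uniformly in $b$ and $K$, we have $\mathbb Ex_b^4=O(\gamma^2)$ and $\mathbb E(x_b-z_b)^2=O(\gamma)$. Moreover, as $b\gamma\to\infty$,*

$$\mathbb E(x_b-z_b)^2=\frac\gamma c\Big[\frac{1+a^{2K}}2+o(1)\Big].\tag{B1}$$

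**Step 1: The loop stays locked.** Condition on the history before block $b$. For a sufficiently small fixed $\delta$ and $|x_b|\le\delta$, the conditional mean of $x_{b+1}$ has modulus at most $(1-c\gamma/2)|x_b|+C\gamma^2$. By Cauchy–Schwarz and Hoeffding's lemma, the centered part has moment generating function at most $e^{2s^2\gamma^2}$.

Let $\tau$ be the first $b$ with $|x_b|>\delta$, and let $G_b(s)=\mathbb E[\cosh(sx_b);\tau\ge b]$. For $s\ge0$,

$$G_{b+1}(s)\le G_b\big((1-c\gamma/2)s\big)\,e^{Cs\gamma^2+2s^2\gamma^2}.$$

Iteration gives $G_b(s)\le e^{C'\gamma(s+s^2)}$. Taking $s=\gamma^{-1/2}$ shows that $\mathbb E[x_b^4;\tau\ge b]=O(\gamma^2)$. Taking $s=\delta/(2C'\gamma)$ shows that $\Pr(\tau=b)=O(e^{-\delta^2/(4C'\gamma)})$.

Since $|x_b|\le|\phi_{bL}|+b\gamma$, every moment of $x_b$ is bounded by a power of $1/\gamma$. By Cauchy–Schwarz, the event $\tau<b$ contributes an exponentially small amount. Thus $\mathbb Ex_b^4=O(\gamma^2)$ and $\|\rho_b\|_2=O(\gamma)$.

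**Step 2: Linearization.** The variables $\eta_b=y_b-cx_b-\rho_b$ are uncorrelated with each other and with all $W_i$, and $\mathbb E\eta_b^2=1-O(\gamma)$. Define

$$\tilde x_b=\sum_{i<b}a^{b-1-i}(W_i-\gamma\eta_i),\qquad\tilde y_b=c\tilde x_b+\eta_b,$$

and form $\tilde z_b$ from the $\tilde y_i$. Because $\gamma\sum_ia^i=O(1)$, the variables $\tilde x_b,\tilde y_b,\tilde z_b$ differ from $x_b,y_b,z_b$ by $O(\gamma)$ in $\|\cdot\|_2$.

For $b\gamma\to\infty$, we have $v_b:=\mathbb E\tilde x_b^2=(\gamma/c)(1+o(1))$. Also $\mathbb E\tilde x_b\tilde y_{b+i}=ca^iv_b$ and $\mathbb E\tilde y_i^2=1+O(\gamma)$. For $j>i\ge b$,

$$\mathbb E\tilde y_i\tilde y_j=ca^{j-i-1}(acv_i-\gamma\mathbb E\eta_i^2)=a^{j-i}\,o(\gamma).$$

Expanding the square gives $\mathbb E(\tilde x_b-\tilde z_b)^2=\gamma/c-\gamma^2\sum_{i=1}^Ka^{2i}+o(\gamma)$, which yields Eq. (B1). For arbitrary $b$, the same covariances with $v_i=O(\gamma)$ give the bound $O(\gamma)$. ∎

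## Appendix C: Error probability of the one-qubit receiver

Fix $L$ and a block $b$, and drop the block index. For the analysis we retain the auxiliary registers. Each pulse has an offset within $\zeta$ of $x$. For a residue string $\mathbf r$, Taylor's theorem gives the final state of the qubit and the auxiliary registers as

$$e^{ix\sum_jn_{r_j}}\Psi_{\mathbf r},\qquad\Psi_{\mathbf r}=|0\cdots0\rangle+ix\,\xi_{\mathbf r}+O(x^2+\zeta).\tag{C1}$$

Here $\xi_{\mathbf r}$ is the image of $\sum_j\sigma_{r_j}|1_j\rangle$ under the gates (6), and $|1_j\rangle$ has only auxiliary register $j$ excited. The constant in the remainder may depend on $L$.

### 1. Amplitude collected in the memory

The constants in this subsection do not depend on $L$. After gate $j$, the coefficients of the excitation in the qubit and in register $j$ are

$$(X_j,Y_j)=(R_{j,r_j},0)+\frac{X_{j-1}-s_{j-1}}{R_{j,r_j}}\,(s_{j-1},-\sigma_{r_j}),\qquad X_0=0.\tag{C2}$$

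Since $r_j$ is independent of $X_{j-1}$, induction gives $\mathbb EX_j=s_j$. Unitarity gives $X_j^2\le X_{j-1}^2+\sigma_{r_j}^2$. Therefore

$$\operatorname{Var}X_j\le\frac{jF}4-s_j^2=\sum_{i\le j}\operatorname{Var}R_{i,r_i}.$$

Equation (5) implies $R_{j,r}^2\ge j\min_r\sigma_r^2$, so $|R_{j,r}-R_{j,r'}|\le C/\sqrt j$. The sum above is thus at most $C\ln(j+1)$. In particular,

$$F_L:=4s_L^2/L\longrightarrow F\qquad(L\to\infty).$$

Now let $\mathbf r$ and $\mathbf r'$ differ only at position $j$. The later gates and inputs coincide, so $\|\xi_{\mathbf r}-\xi_{\mathbf r'}\|$ is the distance between the two vectors (C2). This distance is at most $C(1+|X_{j-1}-s_{j-1}|)/\sqrt j$. Averaging over the other residues,

$$\mathbb E\|\xi_{\mathbf r}-\xi_{\mathbf r'}\|^2\le C\ln(j+1)/j.\tag{C3}$$

### 2. Decoding error

By Eq. (C1), the conditional mean of $y$ is $2s_Lx+O(x^2+\zeta)$. The lemma applies with $c=2s_L$, for which $\gamma/c=\sqrt{q/F_L}$.

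Consider pulse $t=bL+j$. Condition on the phase path, the earlier outcomes, and the other residues of the block. Write $\Psi_r$ for the vector in Eq. (C1) with $r_j=r$, and $Q_y$ for the projectors of the qubit measurement. Later blocks depend on this block only through $y$, so the law of $z$ given $y$ does not involve the data register.

The conditional success probability is

$$\frac1M\sum_y\mathbb E\Big[\big\|\sum_r\sqrt{p_r}\,e^{in_r(x-z)}Q_y\Psi_r\big\|^2\,\Big|\,y\Big].$$

Using $\sum_y\|Q_y\Psi_r\|^2=1$, we obtain

$$\Delta_t=\sum_{r,r'}w_{rr'}\,\mathbb E\sum_y\mathbb E\Big[\big\|Q_y\big(e^{in_r(x-z)}\Psi_r-e^{in_{r'}(x-z)}\Psi_{r'}\big)\big\|^2\,\Big|\,y\Big].\tag{C4}$$

The norm in this expression is at most

$$|n_r-n_{r'}|\,|x-z|\,\|Q_y\Psi_r\|+\|Q_y(\Psi_r-\Psi_{r'})\|.$$

The event $|x|+\zeta>\gamma^{1/5}$ has probability $O(\gamma^{6/5})$. It contributes $o(\gamma)$ to Eq. (C4), because the sum over $y$ never exceeds 4. Outside this event, both $\|Q_y\Psi_r\|^2$ and the actual conditional probability of $y$ equal $1/2+o(1)$. Minkowski's inequality and Eqs. (C1) and (C3) now give

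$$\sqrt{\Delta_t}\le\sqrt\kappa\,\|x-z\|_2+C\sqrt{\frac{\ln(j+1)}j}\,\|x\|_2+o(\sqrt\gamma).$$

For finite $d$, we have $a^{2K}\to e^{-2d\sqrt{F_L/F}}$. The initial transient and the final blocks, where we set $z=0$, form a vanishing fraction of the transmission, and each of their symbols has $\Delta_t=O(\gamma)$. Averaging over $t$ and using Eq. (B1),

$$\limsup_{q\to0}\frac{P_{\mathrm E}-P_{\mathrm H}}{\sqrt q}\le\frac1{\sqrt{F_L}}\left[\Big(\kappa\,\frac{1+e^{-2d\sqrt{F_L/F}}}2\Big)^{1/2}+\frac{C\ln(L+1)}{\sqrt L}\right]^2.$$

As $L\to\infty$, the right side tends to the coefficient in Eq. (11). For $d=\infty$, use only part of the allowed delay, with a finite $d$ that is then made arbitrarily large. A diagonal choice of parameters completes the proof of Result 2.

## Appendix D: Receivers without quantum memory

### 1. Lower bound

Let $\mathcal Y$ be the classical record before pulse $t$. Draw a second path $\phi'$ independently from the posterior given $\mathcal Y$. In this subsection, $x=\phi_t-\phi_t'$, reduced to $(-\pi,\pi]$.

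Given $\mathcal Y$, the decision is a measurement on pulse $t$ alone. Equation (A1) therefore gives

$$\Delta_t=\sum_{r,r'}w_{rr'}\mathbb E\|\mathsf v(\phi_t)\|^2,\qquad\mathsf v=\mathsf a-\mathsf b,\quad\mathsf a(\varphi)=U_{r-r'}e_r(\varphi),\quad\mathsf b(\varphi)=e_{r'}(\varphi).$$

There is a unitary $S$ with $S\mathsf a(\phi_t')=\mathsf b(\phi_t')$ and $\|S-1\|=\|\mathsf v(\phi_t')\|$. It can be taken as an $SU(2)$ rotation of the span of the two vectors, or as a phase factor if they are parallel. Then

$$S\mathsf a(\phi_t)-\mathsf b(\phi_t)=\mathsf v(\phi_t)-\mathsf v(\phi_t')+(S-1)[\mathsf a(\phi_t)-\mathsf a(\phi_t')].\tag{D1}$$

Let $\chi_r(x)=\langle e_r|e^{ix\hat n}|e_r\rangle$. Resolve the left side along $\mathsf b(\phi_t')$ and its orthogonal complement. Its squared norm is at least

$$H_{rr'}(x)=|\chi_r-\chi_{r'}|^2+\Big(\sqrt{1-|\chi_r|^2}-\sqrt{1-|\chi_{r'}|^2}\Big)^2.$$

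On the right side of Eq. (D1), the last term has norm at most $C|x|\,\|\mathsf v(\phi_t')\|$. Conditional independence gives $\mathbb E\|\mathsf v(\phi_t)-\mathsf v(\phi_t')\|^2\le2\mathbb E\|\mathsf v(\phi_t)\|^2$. With $H=\sum w_{rr'}H_{rr'}$, it follows that for every $\delta\le\pi$,

$$\mathbb E[H(x);|x|\le\delta]\le(\sqrt2+C\delta)^2\Delta_t.\tag{D2}$$

Near zero, $H(x)=\kappa_1x^2+o(x^2)$. The coefficient is positive: by Eq. (2), equal $n_r$ would force uniform $p_r$, whereas $\sum_rp_r\omega^r=e^{\bar n(\omega-1)}\ne0$.

The function $H$ has no other zero. If all $\chi_r(x)$ agree, then so do the numbers

$$\frac{\sum_rp_r\omega^{kr}\chi_r(x)}{\sum_rp_r\omega^{kr}}=\exp[\bar n\omega^k(e^{ix}-1)],\qquad k=0,\dots,M-1.$$

Their product is 1, so each has modulus 1, and the case $k=0$ gives $\cos x=1$. Hence $x^2\le CH(x)$ on $[-\pi,\pi]$, and Eq. (D2) with $\delta=\pi$ yields

$$\mathbb Ex^2\le C\Delta_t.\tag{D3}$$

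We next use the van Trees argument [25]. Let $\Lambda$ be the derivative of the log joint density of $(\phi,\mathcal Y)$ along a direction $h$ with $h_t=1$. Let $\Lambda'$ be its value at $\phi'$, and put $J=\mathbb E\Lambda^2$. For a smooth, odd, $2\pi$-periodic function $g$, integration by parts and exchange of the two paths give

$$\mathbb Eg'(x)=-\mathbb E[g(x)\Lambda]=-\tfrac12\mathbb E[g(x)(\Lambda-\Lambda')].$$

Since $\mathbb E(\Lambda-\Lambda')^2\le2J$,

$$[\mathbb Eg'(x)]^2\le\tfrac12J\,\mathbb Eg(x)^2.\tag{D4}$$

The Fisher information of any measurement is at most the quantum Fisher information [26], which is additive over pulses. So $J\le J_{t,0}$ for the minimizer of Eq. (A2).

Consider any sequence with $q\to0$, $t\sqrt q\to\infty$, and $\Delta_t=O(\sqrt q)$. Only such sequences could violate the claimed bound. By Eq. (D3), $x\to0$ in probability. Choose $g$ with $g'(0)=1$ and $|g(x)|\le|x|$, vanishing for $\delta\le|x|\le\pi$. Equation (D4) gives

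$$\mathbb E[x^2;|x|\le\delta]\ge(2-o(1))\sqrt{q/F}.$$

Substituting in Eq. (D2) and letting $\delta\to0$ shows that $\liminf\Delta_t\sqrt{F/q}\ge\kappa_1$. Averaging over $t$ proves the lower bound in Eq. (12).

For later use, take $g=\sin$ in Eq. (D4). Together with $\cos x\ge1-x^2/2$, this gives $\mathbb Ex^2\ge2/(J+2)$. Hence

$$\Delta_t\ge\frac1{C(J+2)}.\tag{D5}$$

### 2. Upper bound at finite noise

Take $L=1$ and $D=0$, so that $\gamma=\sqrt q$. At offset $x$, the auxiliary amplitudes in levels 0 and 1 are $\langle e_r|e_r(x)\rangle$ and $\langle f_r|e_r(x)\rangle$. For two independent photon numbers $n,n'$ drawn from residue class $r$, this gives

$$m(x)=\sum_r\frac{p_r}{\sigma_r}\,\mathbb E_r\big[(n-n')\sin((n-n')x)\big].$$

Since $u^2-u^4/6\le u\sin u\le u^2$,

$$\sqrt{F_1}-x^2\sum_r\frac{p_r\,\mathbb E_r(n-n')^4}{6\sigma_r}\le\frac{m(x)}x\le\sqrt{F_1}.\tag{D6}$$

Let $\epsilon_t$ be the offset of pulse $t$, let $\tau$ be the first $t$ with $|\epsilon_t|>\delta$, and put $a=1-c_\delta\gamma$. For $|\epsilon_t|\le\delta$, the next offset has conditional mean of modulus at most $a|\epsilon_t|$. Its fluctuation is a Gaussian step plus an independent centered binary term. The fluctuation therefore has variance at most $2\gamma^2$ and moment generating function at most $e^{s^2\gamma^2}$. Because $v=a^2v+2\gamma^2$, induction gives

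$$\mathbb E[\epsilon_t^2;\tau\ge t]\le v,\qquad\mathbb E[\cosh(s\epsilon_t);\tau\ge t]\le e^{s^2v/2}.$$

The choice $s=\delta/v$ yields $\Pr(\tau\le T)\le2Te^{-\delta^2/(2v)}$. The choice $s=2/\sqrt v$, together with $u^4\le2(4/e)^4\cosh u$, yields $\mathbb E[\epsilon_t^4;\tau\ge t]\le32e^{-2}v^2$.

By Eq. (C4), the excess error at offset $x$ is $\sum w_{rr'}\|\psi_r-\psi_{r'}\|^2$, where $\psi_r$ is the auxiliary state. Up to a common phase,

$$\psi_r=|0\rangle+ix\big[(n_r-\bar n)|0\rangle+\sigma_r|1\rangle\big]+\nu_r,\qquad\|\nu_r\|\le\tfrac12x^2\|(\hat n-\bar n)^2e_r\|.$$

The linear terms alone contribute $\kappa_1x^2$. The remainders satisfy

$$\sum w_{rr'}\|\nu_r-\nu_{r'}\|^2\le\frac1{\sqrt M}\sum_r\sqrt{p_r}\,\|\nu_r\|^2\le\frac{x^4(3\bar n^2+\bar n)}{4\sqrt{M\min_rp_r}}.$$

Minkowski's inequality and $2\sqrt2/e<1.05$ now give Eq. (13). By Eq. (D6), we may take $c_\delta\to\sqrt{F_1}$ as $\delta\to0$. Letting first $q\to0$ and then $\delta\to0$ proves the upper bound in Eq. (12).

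## Appendix E: Displacement receivers for BPSK

### 1. Trade-off within one pulse

Let $u\in[0,1]$ be the time within the pulse, and rotate the axes so that the true phase is zero. With subtracted field $\beta=\beta_R+i\beta_I$, the click rates for the two symbols are $\lambda_\pm=|\beta\mp\alpha|^2$. Write their posterior probabilities as $\pi_\pm=(1\pm\mu)/2$. The mean click rate is

$$\lambda=\pi_+\lambda_++\pi_-\lambda_-=N+(1-\mu^2)\beta_R^2,\qquad N=(\alpha-\mu\beta_R)^2+\beta_I^2.$$

By Bayes' rule, $\mu$ is a martingale that jumps by $-2\alpha(1-\mu^2)\beta_R/\lambda$ at rate $\lambda$. The drift of $\mu^2$ is therefore $4\bar n(1-\mu^2)(1-N/\lambda)$. It follows that

$$B_u=(1-\mu_u^2)\,e^{-4\bar n(1-u)}$$

is a submartingale with drift $4\bar nBN/\lambda$, understood as zero when $B=0$.

Let $G(B)=(1-\sqrt{1-B})/2$. Then $P_{\mathrm E}\ge\mathbb EG(B_1)$ and $P_{\mathrm H}=G(B_0)$. Since $G'\ge1/4$ and $G''\ge1/8$, the excess $\Delta=P_{\mathrm E}-P_{\mathrm H}$ satisfies, for every $u$,

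$$\Delta\ge\mathbb EG(B_u)-G(B_0)\ge\tfrac14\mathbb E(B_u-B_0)+\tfrac1{16}\mathbb E(B_u-B_0)^2.$$

Both terms are nonnegative, so

$$\mathbb E\int_0^1\frac{\bar nBN}{\lambda}\,du\le\Delta,\qquad\Pr(B_u<B_0/2)\le\frac{64\Delta}{B_0^2}.\tag{E1}$$

We have $\partial_\phi\lambda_\pm=\mp2\alpha\beta_I$. The Fisher information with the symbol revealed is thus $I=\mathbb E\int_0^1\iota_u\,du$, where

$$\iota=4\bar n\beta_I^2\Big(\frac{\pi_+}{\lambda_+}+\frac{\pi_-}{\lambda_-}\Big)\le4\bar n,$$

and terms with zero rate are omitted.

Apply Cauchy–Schwarz to the identity $(1-\mu)\beta_R\beta_I=(\alpha-\mu\beta_R)\beta_I-\beta_I(\alpha-\beta_R)$. This gives $(1-\mu)^2\beta_R^2\beta_I^2\le N\lambda_+$. Together with $\beta_I^2\le\lambda_+$, it implies $\beta_I^2\lambda\le N\lambda_+/\pi_-$. The same bound holds with the signs exchanged, so

$$\iota\le\frac{4\bar nN}{\pi_+\pi_-\lambda}\le\frac{16\bar nN}{B\lambda}.$$

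Where $B\ge B_0/2$, this is at most $64\bar nBN/(B_0^2\lambda)$. Elsewhere we use $\iota\le4\bar n$. Equation (E1) then gives $I\le64(1+4\bar n)\Delta/B_0^2$, which is Eq. (15).

### 2. Lower bound

Include the past symbols in the record $\mathcal Y$ of Appendix D. Let $\ell=\lceil q^{-2/3}\rceil$, and for $t>\ell$ let $h_s$ rise linearly from 0 at $s=t-\ell$ to 1 at $s=t$. Equation (15) applies to each pulse conditionally on the path and the earlier record. The chain rule for Fisher information therefore gives

$$J\le\frac1{q\ell}+C\sum_{s=t-\ell}^{t-1}\Delta_s.$$

Let $\bar\Delta=P_{\mathrm E}-P_{\mathrm H}$. Average Eq. (D5) over $\ell<t\le T$, using $T\ge2\ell$ and Jensen's inequality. The result is

$$\bar\Delta\,\big(2+q^{-1/3}+Cq^{-2/3}\bar\Delta\big)\ge C'.$$

Hence $\bar\Delta/q^{1/3}$ is bounded away from zero.

### 3. Upper bound

Use blocks of $L=\lceil q^{-1/3}\rceil$ pulses, and give up decoding the last pulse of each block. On that pulse, choose a random sign $\varsigma$ and subtract the field $\alpha e^{i(\theta_b+\varsigma\pi/4)}$. Set $y_b=\varsigma$ if there is no click, and $y_b=-\varsigma$ otherwise.

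At offset $x$, the no-click probability averaged over the unknown symbol is $e^{-2\bar n}\cosh[2\bar n\cos(x-\varsigma\pi/4)]$. The mean of $y_b$ is therefore smooth and odd in $x$, with slope $2\sqrt2\,\bar ne^{-2\bar n}\sinh(\sqrt2\,\bar n)>0$. With the update (7), the lemma gives a mean-square offset $O(\sqrt{Lq})=O(q^{1/3})$.

Decode the other pulses with a Dolinar receiver [4] aligned with $\theta_b$. Design it for the priors $(1\pm q)/2$, so that its field is bounded and its excess error at zero offset is $O(q)$. By Eq. (A1), the square root of the excess is Lipschitz in the offset, with a constant independent of the measurement. The excess at offset $x$ is thus $O(q+x^2)$. The undecoded pulses add at most $1/L$, so the total is $O(q^{1/3})$. This completes the proof of Result 4.

## Appendix F: Values for QPSK

For $M=4$, the QNL is $1-\frac14[1+\operatorname{erf}\sqrt{\bar n/2}]^2$ [7], and

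$$4p_r=1+2e^{-\bar n}\cos(\bar n-r\pi/2)+(-1)^re^{-2\bar n}.$$

Put $Z_r=e^{-\bar n}e^{i(\bar n-r\pi/2)}$. To first order in $e^{-\bar n}$, Eq. (2) gives

$$n_r-\bar n\simeq2\bar n\operatorname{Re}[(i-1)Z_r],\qquad\sigma_r-\sqrt{\bar n}\simeq\sqrt{\bar n}\operatorname{Re}[(i-1-2i\bar n)Z_r].$$

Hence $\kappa\sim4\bar n^2e^{-2\bar n}$, $\kappa_1\sim\bar n(2\bar n^2+2\bar n+1)e^{-2\bar n}$, and $F\sim F_1\sim4\bar n$.

At $\bar n=5$, the exact expressions give the following values.

| $r$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $4p_r$ | 1.00387 | 0.98703 | 0.99622 | 1.01288 |
| $n_r$ | 5.0449 | 5.0853 | 4.9539 | 4.9178 |
| $\sigma_r$ | 2.0985 | 2.2090 | 2.3675 | 2.2573 |

Thus $\sqrt{F_1}>4.46$, $\kappa_1<0.014$, and $\sum_rp_r\sigma_r^4<25.2$. The fourth central moment of the full Poisson distribution is 80, so Minkowski's inequality gives $\sum_rp_r\mathbb E_r(n-n_r)^4\le(80^{1/4}+0.09)^4<91$. Since $\mathbb E_r(n-n')^4=2\mathbb E_r(n-n_r)^4+6\sigma_r^4$, Eq. (D6) yields $m(x)/x\ge4.46-27x^2$.

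Take $\delta=0.2$ and $c_\delta=3.38$. For $q\le5.3\times10^{-6}$, this gives $v<6.9\times10^{-4}$. For $T\le10^6$, the three terms of Eq. (13) are then below $2.3\times10^{-5}$, $9.3\times10^{-5}$, and $10^{-6}$. This proves Eq. (16).
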